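\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{Complete hierarchy of explicit chirped waves in weakly nonlocal media with cubic-quintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth bounded traveling beams in a weakly nonlocal cubic-quintic medium that can be written explicitly by means of algebraic operations, quadratures, exponentials and elliptic functions. The known chirped cnoidal waves turn out to be the first member of an infinite hierarchy. In a wave of order $n$, the intensity is a root of a polynomial of degree $n$ with elliptic coefficients. We prove that order two does not occur, whereas every order $n\geq 3$ occurs, as a one-parameter family of chirped periodic waves, in every medium with nonzero diffraction, nonlocality and quintic nonlinearity. This includes media in which the known family is empty. The new waves approximate every traveling wave that avoids the singular intensity of the model, and families of orders three and four are written out in full. We also show that the known bright, dark and gray solitons are the only explicit solitary waves, and that a kink is explicit exactly at a rational resonance.
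\end{abstract}

\maketitle

\section{Introduction}

Spatial solitons supported by a nonlocal response have been observed in nematic liquid crystals \cite{Conti} and in lead glass \cite{Rot}. When the response is narrow compared with the beam, it adds to the refractive index a term proportional to the second derivative of the intensity. The solitons of the resulting weakly nonlocal Kerr model were found in implicit form by Kr\'olikowski and Bang \cite{KB}. More recently, its finite-energy traveling waves on a background have been classified \cite{dLQ}, and the stability of black solitons has been studied for a wider quasilinear class \cite{LQ}.

A quintic term makes the problem harder, because the traveling waves are then governed by a hyperelliptic integral. Tsoy expressed the solitons implicitly through elliptic integrals and found explicit bright and dark solitons in a special case \cite{Tsoy}. Further particular solutions were obtained by trial-function methods \cite{Biswas}. Triki and Kruglov \cite{TK} observed that one constraint on the integration constants lowers the intensity equation to a cubic one, and so obtained explicit chirped cnoidal waves and their soliton limits. Wu, Chen and Li \cite{WCL} later analyzed the phase portraits and derived smooth and singular solutions under various parameter conditions.

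To our knowledge, it has not been decided which waves of this model are explicit, and no explicit wave has been given for which the hyperelliptic curve is nondegenerate. The present work settles both points. We obtain the complete list of explicit waves. It contains chirped periodic families of every order $n\geq 3$, while the waves of Ref.~\cite{TK} have order one. Each order occurs in each medium. Moreover, the waves of Ref.~\cite{TK} lie on one plane in the three-dimensional space of wave parameters, whereas the new waves are dense among the periodic waves off that plane.

The mathematical tools come from earlier work. Our test for explicit solutions follows the method of Rosenlicht \cite{Ros}, as developed in Ref.~\cite{NPT}. The reductions of hyperelliptic integrals of degrees three and four go back to Hermite, Goursat and Bolza; see Refs.~\cite{BE,PRS}. Genus-two surfaces tiled by rectangles, period coordinates and stretching are standard in the theory of flat surfaces \cite{McM,Zor}, and the conformal maps of small L-shaped polygons were studied in Refs.~\cite{Rod,Nas}. Our contribution is the classification of the optical waves, together with their existence and density under the conditions of a fixed medium, a positive intensity and a real chirp.

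The plan is the following. Section II introduces the model and states the classification. Section III presents the periodic waves, and Sec.~IV treats solitary waves and kinks. Section V carries the solutions over to inhomogeneous media, and Sec.~VI concludes. The longer proofs are given in the Appendices.

\section{Model of NLSE and explicit traveling waves}

The beam envelope obeys the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
i\frac{\partial\psi}{\partial z}+\frac{\beta}{2}\frac{\partial^{2}\psi}{\partial x^{2}}+\gamma|\psi|^{2}\psi+\sigma|\psi|^{4}\psi+\mu\psi\frac{\partial^{2}|\psi|^{2}}{\partial x^{2}}=0. \label{nls}
\end{equation}
By a \emph{medium} we mean any real values of $\beta,\gamma,\sigma,\mu$ with $\beta\sigma\mu\neq0$. Traveling waves have the form
\begin{equation}
\psi=\pm\sqrt{f(\xi)}\,\exp[i(\kappa z-\delta x)+i\phi(\xi)],\qquad \phi'=\delta+\frac{v}{\beta}+\frac{J}{\beta f}, \label{ansatz}
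\end{equation}
where $\xi=x-vz$ and $J$ is a real constant. The chirp is $-v/\beta-J/(\beta f)$, and we call the wave \emph{chirped} if $J\neq0$. The expression for $\phi'$ solves the imaginary part of Eq.~(\ref{nls}). As shown in Ref.~\cite{TK}, the real part integrates to
\begin{equation}
(1+af)f'^{2}=Q(f)=\nu_{0}+\nu_{1}f+\nu_{2}f^{2}+\nu_{3}f^{3}+\nu_{4}f^{4}, \label{feq}
\end{equation}
where $\nu_{1}$ is an integration constant and
\begin{equation}
a=\frac{4\mu}{\beta},\quad \nu_{0}=-\frac{4J^{2}}{\beta^{2}},\quad \nu_{2}=\frac{8}{\beta}\Big(\kappa-v\delta-\frac{v^{2}}{2\beta}\Big),\quad \nu_{3}=-\frac{4\gamma}{\beta},\quad \nu_{4}=-\frac{8\sigma}{3\beta}.
\end{equation}
By a \emph{wave} we mean a solution whose intensity $f\geq0$ is nonconstant, bounded and real analytic on the whole line. Cusped and compactly supported weak solutions are not considered.

It is convenient to set $g=1+af$. Then
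\begin{equation}
g\,g'^{2}=q(g)\equiv a^{2}Q\Big(\frac{g-1}{a}\Big)=\sum_{j=0}^{4}q_{j}g^{j}. \label{geq}
\end{equation}
The medium fixes the two leading coefficients, and hence the sum $\Sigma$ of the roots of $q$:
\begin{equation}
q_{4}=-\frac{\beta\sigma}{6\mu^{2}},\qquad q_{3}=\frac{2\beta\sigma-3\mu\gamma}{3\mu^{2}},\qquad \Sigma=-\frac{q_{3}}{q_{4}}=4-\frac{6\mu\gamma}{\beta\sigma}. \label{medium}
\end{equation}
The coefficients $q_{0},q_{1},q_{2}$ are free, subject to $q(1)\leq0$. They determine the remaining constants by
\begin{equation}
J^{2}=-\frac{\beta^{2}q(1)}{4a^{2}},\qquad \kappa=v\delta+\frac{v^{2}}{2\beta}+\frac{\beta}{16}\,q''(1). \label{Jk}
\end{equation}
Primes on polynomials denote derivatives with respect to their argument.

The constraint of Ref.~\cite{TK} is $q_{0}=0$. It turns Eq.~(\ref{feq}) into $f'^{2}=\alpha_{0}+\alpha_{1}f+\alpha_{2}f^{2}+\alpha_{3}f^{3}$, with $\alpha_{3}=-2\sigma/(3\mu)$ and $\alpha_{2}=(\beta\sigma-6\mu\gamma)/(6\mu^{2})$. The waves are then $f=A+B\,\mathrm{cn}^{2}(w(\xi-\eta),k)$ with $0<k\leq1$. If $\alpha_{3}>0$, the intensity moves between the two smallest roots of the cubic. All three roots are then nonnegative, which forces $\alpha_{2}<0$. This family is therefore empty when
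\begin{equation}
\sigma\mu<0,\qquad \beta\sigma\geq6\mu\gamma. \label{empty}
\end{equation}
For $\beta,\mu>0$ these are the defocusing Kerr media with a weak defocusing quintic term.

We call a wave \emph{explicit} if $f$ is obtained from $\xi$ and constants in finitely many steps of the following kinds:
\begin{itemize}
\item an algebraic operation, including the solution of a polynomial equation;
\item a quadrature;
\item substitution into the exponential or into a Weierstrass function $\wp$.
\end{itemize}
This covers all finite expressions in trigonometric, hyperbolic and Jacobi functions and their inverses. Inversion of an arbitrary function is not allowed, so an implicit or parametric formula does not by itself make a wave explicit. If $f$ is explicit, so is $\psi$, because the phase in Eq.~(\ref{ansatz}) is a quadrature.

Now let $q_{0}\neq0$. By Eq.~(\ref{geq}), $g$ stays away from zero and moves between two adjacent real roots of $q$ of equal sign. The wave is periodic if both roots are simple, solitary if exactly one is multiple, and a kink if both are double. Let $X$ be the compact Riemann surface of $\sqrt{g/q(g)}$, and put
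\begin{equation}
\omega=\sqrt{\frac{g}{q(g)}}\;dg,
\end{equation}
so that $d\xi=\omega$ along the wave. The integrals of $\omega$ over closed paths on $X$ form the \emph{period group} $\Lambda$. In Appendix A we prove the following test.

\medskip
(T) \emph{Suppose the wave is explicit. If $\omega$ has no pole, then $\Lambda$ is contained in a lattice. If $\omega$ has a pole, then $\Lambda$ consists of the integer multiples of one number.}
\medskip

\textit{1. Complete list of explicit waves.}

\emph{In any medium, a wave is explicit if and only if one of the following holds.}
\begin{enumerate}
\item[(i)] \emph{$q_{0}=0$. These are the waves of Ref.~\cite{TK}.}
\item[(ii)] \emph{$q$ has four simple nonzero roots and $\Lambda$ is a lattice. These are the periodic waves of order $n\geq3$ given by Eq.~(\ref{order}).}
\item[(iii)] \emph{$q=q_{4}(g-e_{1})^{2}(g-e_{2})^{2}$ with $e_{1}e_{2}\neq0$, and $\sqrt{e_{2}/e_{1}}$ is rational. These are the kinks given by Eq.~(\ref{kink}).}
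\end{enumerate}
Case (i) was described above. For $q_{0}\neq0$, we prove the statement in Sec.~III when the roots are simple and in Sec.~IV when there is a multiple root.

\section{Periodic wave solutions}

Let $q$ have four simple nonzero roots, at least two of them real. Then $X$ is the genus-two curve $Y^{2}=gq(g)$. The differential $\omega=g\,dg/Y$ has no pole and has a double zero at $g=0$.

This real curve has three ovals if all roots are real, and two otherwise. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. By the normal form for real curves \cite{Vin}, there is a canonical basis of cycles on which complex conjugation acts by $\mathfrak a_{j}\to\mathfrak a_{j}$, $\mathfrak b_{1}\to\varepsilon\mathfrak a_{1}-\mathfrak b_{1}$ and $\mathfrak b_{2}\to-\mathfrak b_{2}$. Hence $\Lambda$ is generated by
\begin{equation}
A_{1},\qquad A_{2},\qquad \tfrac12\varepsilon A_{1}+iB_{1},\qquad iB_{2}, \label{periods}
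\end{equation}
with real $A_{j},B_{j}$. By Riemann's bilinear relation, the area of $X$ in the flat metric $|\omega|$ is
\begin{equation}
\mathcal A=A_{1}B_{1}+A_{2}B_{2}>0. \label{area}
\end{equation}

\textit{2. Periodic waves of order $n$.}

By Eq.~(\ref{area}), $\Lambda$ does not lie on a line. So if the wave is explicit, (T) shows that $\Lambda$ is a lattice. By Eq.~(\ref{periods}), this means that both ratios $A_{1}:A_{2}$ and $B_{1}:B_{2}$ are rational.

Conversely, let $\Lambda$ be a lattice. Then $P\mapsto\int_{\infty}^{P}\omega$ maps $X$ holomorphically onto the torus $\mathbb C/\Lambda$, with degree
\begin{equation}
n=\mathcal A/\mathrm{area}(\mathbb C/\Lambda). \label{degree}
\end{equation}
The map changes sign when the two sheets of $X$ are exchanged. Its composition with the even function $\wp$ of the lattice $\Lambda$ is therefore a rational function $\mathcal R(g)$ of degree $n$. Along the wave,
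\begin{equation}
\mathcal R\big(1+af(\xi)\big)=\wp(\xi-\xi_{0}) \label{order}
\end{equation}
with a complex constant $\xi_{0}$. Thus the wave is explicit, which proves case (ii).

We call $n$ the \emph{order} of the wave. The map has local degree three at the double zero of $\omega$, so $n\geq3$. Two points of $X$ with the same image can be joined by a path along which $\int\omega=0$. Hence the continuation of $f$ to complex $\xi$ has exactly $n$ branches. In this sense the waves of Ref.~\cite{TK} have order one, and no periodic wave of order two exists. It also follows that no ansatz for $f$ that is rational in elliptic functions of $\xi$ can produce the waves (\ref{order}), although they are analytic for all real $\xi$.

To write out the lowest orders we use a change of variable. Suppose that $\zeta'^{2}=\Pi(\zeta)$, where $\Pi$ is a quintic with simple roots, and let $\zeta_{0}$ be a real root. Then $g=\lambda/(\zeta-\zeta_{0})$ solves Eq.~(\ref{geq}) with
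\begin{equation}
q(g)=\frac{g^{5}}{\lambda^{2}}\,\Pi\Big(\zeta_{0}+\frac{\lambda}{g}\Big),\qquad q_{4}=\frac{\Pi'(\zeta_{0})}{\lambda},\qquad q_{3}=\frac{\Pi''(\zeta_{0})}{2}. \label{mob}
\end{equation}
The constants $J$ and $\kappa$ follow from Eq.~(\ref{Jk}). We obtain a chirped wave with $f>0$ and $g>0$ provided that, for all real $\xi$,
\begin{equation}
\lambda>0,\qquad \zeta>\zeta_{0},\qquad a(\zeta_{0}+\lambda-\zeta)>0,\qquad \Pi(\zeta_{0}+\lambda)<0. \label{adm}
\end{equation}

\textit{3. Family of chirped waves of order three.}

Let $\vartheta$ be the pendulum angle
\begin{equation}
\vartheta(\xi)=\begin{cases}\frac23\arcsin[k\,\mathrm{sn}(w(\xi-\eta),k)], & 0<k<1,\\[2pt] \frac23\,\mathrm{am}(kw(\xi-\eta),1/k), & k>1.\end{cases}
\end{equation}
In both cases $\vartheta'^{2}=\frac29w^{2}(\cos3\vartheta-1+2k^{2})$. Hence $\zeta=\cos\vartheta$ satisfies $\zeta'^{2}=\Pi(\zeta)$ with
\begin{equation}
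\Pi(\zeta)=\tfrac29w^{2}(1-\zeta^{2})(4\zeta^{3}-3\zeta-1+2k^{2}).
\end{equation}
We take $\zeta_{0}=-p$ to be a root of the cubic factor, with $p>-1/2$ and $p\neq1/2,1$. Equation (\ref{mob}) then gives the solution
\begin{equation}
\psi(x,z)=\pm\left[\frac1a\left(\frac{\lambda}{p+\cos\vartheta(\xi)}-1\right)\right]^{1/2}\exp[i(\kappa z-\delta x)+i\phi(\xi)], \label{three}
\end{equation}
where
\begin{equation}
k^{2}=\tfrac12(1+p)(2p-1)^{2},\qquad 4p(2p^{2}-1)w^{2}=q_{3},\qquad \lambda=\frac{2w^{2}}{3q_{4}}(1-p^{2})(4p^{2}-1). \label{threepar}
\end{equation}
The free parameter is $p$. If $q_{3}=0$, one takes $p=0$ or $p=1/\sqrt2$, and $w$ is free. Since $\cos3\vartheta$ is an elliptic function, $f$ has at most three branches, so the order is three.

For $a>0$, the conditions for this solution are $w^{2}>0$ and $\lambda>1+p$. For example, the medium $\beta=1$, $\gamma=-1$, $\sigma=-1/4$, $\mu=1/4$ satisfies Eq.~(\ref{empty}) and has no wave of order one. With $p=3/4$ it supports the chirped wave
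\begin{equation}
f=\frac{70}{27+36\cos\vartheta}-1,\qquad k^{2}=\frac{7}{32},\qquad w^{2}=\frac{32}{9}.
\end{equation}

For $a<0$, $q_{4}<0$ and $0<\Sigma<3$, every sufficiently large $p$ is allowed. Indeed, $q_{3}>0$ gives $w^{2}>0$, and Eq.~(\ref{threepar}) gives $\lambda/p\to\Sigma/3$ as $p\to\infty$. Hence $-p<\zeta_{0}+\lambda<-1$ for large $p$, which implies Eq.~(\ref{adm}).

\textit{4. Family of chirped waves of order four.}

Let $0<p<1$ and $k=\sqrt p\,(p+3)/(1+3p)$, so that $1-k=(1-\sqrt p)^{3}/(1+3p)>0$. Define $y(\xi)>1$ by
\begin{equation}
y^{3}-3(1+p)y-\frac{3p}{y}=2k(1+3p)\,\mathrm{sn}(w(\xi-\eta),k). \label{quartic}
\end{equation}
For $y>1$ the left side increases from $-2(1+3p)$ to infinity. The root is therefore unique, and it is given by radicals.

Put $\zeta=y^{2}$ and $m=\zeta^{2}-3(1+p)\zeta-3p$, so that $m^{2}/\zeta=4p(p+3)^{2}\,\mathrm{sn}^{2}$. Direct expansion gives
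\begin{align}
m^{2}-4p(p+3)^{2}\zeta&=(\zeta-p)^{2}P_{1}, & P_{1}&=\zeta^{2}-(4p+6)\zeta+9,\\
m^{2}-4(1+3p)^{2}\zeta&=(\zeta-1)^{2}P_{2}, & P_{2}&=\zeta^{2}-(6p+4)\zeta+9p^{2},
\end{align}
and $d(m^{2}/\zeta)/d\zeta=3m(\zeta-p)(\zeta-1)/\zeta^{2}$. The differential equation of $\mathrm{sn}^{2}$ then becomes
\begin{equation}
\zeta'^{2}=\Pi(\zeta)=\frac{w^{2}\,\zeta P_{1}P_{2}}{9(1+3p)^{2}}.
\end{equation}
The choice $\zeta_{0}=0$ yields
\begin{equation}
\psi(x,z)=\pm\left[\frac1a\left(\frac{\lambda}{y^{2}(\xi)}-1\right)\right]^{1/2}\exp[i(\kappa z-\delta x)+i\phi(\xi)], \label{four}
\end{equation}
\begin{equation}
w^{2}=-\frac{(1+3p)^{2}q_{3}}{2(p+1)(2p^{2}+p+2)},\qquad \lambda=\frac{9p^{2}w^{2}}{(1+3p)^{2}q_{4}}.
\end{equation}
Here $\zeta$ oscillates between the roots of $P_{1}$, which lie between those of $P_{2}$. The conditions for this solution are $q_{3}<0$ together with
\begin{align}
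(\sqrt{p+3}+\sqrt p)^{2}&<\lambda<(\sqrt{1+3p}+1)^{2}\quad\text{for } a>0,\\
(\sqrt{1+3p}-1)^{2}&<\lambda<(\sqrt{p+3}-\sqrt p)^{2}\quad\text{for } a<0.
\end{align}
The function $m^{2}/\zeta$ defines a map of degree four from $X$ to a torus, and this map factors through $\mathbb C/\Lambda$. So $n$ divides four, and $n\geq3$ gives $n=4$.

\textit{5. Existence of every order in every medium.}

\emph{For every medium and every $n\geq3$, Eq.~(\ref{nls}) has a one-parameter family of chirped periodic waves of order $n$ with $f>0$ and $1+af>0$.}

The parameter changes the intensity profile and is additional to the velocity, position and phase. The proof is given in Appendix C. It takes the roots of $q$ from the conformal map of a half-plane onto an L-shaped polygon made of $n$ equal rectangles.

\textit{6. Approximation of arbitrary waves.}

\emph{In any medium, let $f$ be the intensity of a wave along which $1+af$ does not vanish. Then, for all sufficiently large $n$, the same medium has a chirped periodic wave of order $n$ with intensity $f_{n}$, such that $f_{n}\to f$ uniformly on bounded intervals. The coefficients $\nu_{0},\nu_{1},\nu_{2}$ converge as well.}

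The proof is given in Appendix D. For $\beta\mu>0$ the hypothesis holds for every wave.

\section{Solitary wave and kink solutions}

We now complete the proof of statement 1. Let $q_{0}\neq0$, and let $q$ have a multiple root $e$. A wave needs two distinct real roots. So all roots are real, and their multiplicities are $(2,1,1)$, $(3,1)$ or $(2,2)$.

\textit{7. Absence of further explicit solitons.}

In the first two cases, $X$ has four branch points: $0$, $\infty$ and the two roots of odd multiplicity. They divide the circle $\mathbb R\cup\{\infty\}$ into four arcs. We can choose two adjacent arcs whose closures avoid $e$, and $g/q$ has opposite signs on them. Twice the integral of $\omega$ over either arc is a nonzero period. One of these periods is real and the other is imaginary.

Since $\omega$ has a pole at $e$, the test (T) fails, and the wave is not explicit. Hence \emph{the bright, dark and gray solitons of Refs.~\cite{Tsoy,TK}, for which $q_{0}=0$, are the only explicit solitary waves of Eq.~(\ref{nls}).} In particular, none of the other implicit solitons of Ref.~\cite{Tsoy} can be brought to explicit form.

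\textit{8. Resonant kink solutions.}

In the last case $q=q_{4}(g-e_{1})^{2}(g-e_{2})^{2}$, and we order the roots so that $r=\sqrt{e_{2}/e_{1}}>1$. Put $g=e_{1}S^{2}$ with $1<S<r$. Equation (\ref{geq}) becomes $2S^{2}S'=\pm\sqrt{q_{4}e_{1}}\,(S^{2}-1)(r^{2}-S^{2})$, and partial fractions give
\begin{equation}
\frac{S-1}{S+1}\left(\frac{r+S}{r-S}\right)^{r}=e^{\pm\Omega(\xi-\eta)},\qquad \Omega=(r^{2}-1)\sqrt{q_{4}e_{1}}. \label{kink}
\end{equation}
Kinks of this model appear in Ref.~\cite{WCL}; the question here is when Eq.~(\ref{kink}) can be solved for $S$. The differential $\omega$ has poles, and $\Lambda=2\pi i(\mathbb Z+r\mathbb Z)/\Omega$. So (T) requires $r$ to be rational. Conversely, for rational $r$, Eq.~(\ref{kink}) makes $S$ an algebraic function of an exponential. This proves case (iii) and completes the classification.

If $g>0$, then $q_{4}>0$, and $q(1)\leq0$ forces one root to equal $1$. The kink then has $J=0$ and connects $f=0$ with $f=-3\gamma/(4\sigma)$. It is explicit exactly when $\sqrt{1-3\mu\gamma/(\beta\sigma)}$ is rational.

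As an example, let $\beta,\gamma,\mu>0$ and $\beta\sigma=-\mu\gamma$, so that $e_{1}=1$ and $r=2$. With $S=\sec\theta$, the left side of Eq.~(\ref{kink}) equals $\tan^{2}(3\theta/2)$. We find
\begin{equation}
\psi=\sqrt{\frac{\beta}{4\mu}}\,\tan\left[\frac23\arctan e^{w(\xi-\eta)}\right]\exp\left[\frac{ivx}{\beta}+\frac{i}{2}\Big(\beta w^{2}-\frac{v^{2}}{\beta}\Big)z\right],\qquad w^{2}=\frac{3\gamma}{8\mu}.
\end{equation}

\section{Self-similar waves of the generalized NLSE}

The similarity transformation used in Ref.~\cite{TK} applies to any solution of Eq.~(\ref{nls}). Consider the model with distributed coefficients
\begin{equation}
i\Phi_{s}+\frac{D(s)}{2}\Phi_{\chi\chi}+R_{1}(s)|\Phi|^{2}\Phi+R_{2}(s)|\Phi|^{4}\Phi+N(s)\Phi(|\Phi|^{2})_{\chi\chi}=iG(s)\Phi. \label{gen}
\end{equation}
Let $d(s)=\int_{0}^{s}D\,ds'$ and $\Gamma=(1-c_{0}d)^{-1}$ with a constant $c_{0}$, and let $\rho(s)>0$. Substitution shows that, as long as $c_{0}d<1$,
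\begin{equation}
\Phi=\rho\,\psi\big(\Gamma\chi,\,\Gamma d/\beta\big)\exp(-ic_{0}\Gamma\chi^{2}/2)
\end{equation}
solves Eq.~(\ref{gen}) when
\begin{equation}
R_{1}=\frac{\gamma D\Gamma^{2}}{\beta\rho^{2}},\qquad R_{2}=\frac{\sigma D\Gamma^{2}}{\beta\rho^{4}},\qquad N=\frac{\mu D}{\beta\rho^{2}},\qquad G=\frac{\rho_{s}}{\rho}-\frac{c_{0}D\Gamma}{2}.
\end{equation}
By statement 5, each such system supports chirped self-similar periodic beams of every order $n\geq3$. Equations (\ref{three}) and (\ref{four}) give examples of orders three and four.

\section{Conclusion}

We have classified the explicit smooth traveling waves of the weakly nonlocal cubic-quintic NLSE. They are the known cnoidal waves with their soliton limits, a hierarchy of periodic waves of orders $n\geq3$, and kinks at rational resonances. Every order occurs with a nonlinear chirp in every medium, and the hierarchy approximates every wave that avoids the intensity $-\beta/(4\mu)$. For orders three and four we have given families with elementary formulas for all parameters. For higher orders the parameters are specified through a conformal map. The stability of the new waves has not been addressed here.

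\appendix

\section{Test for explicit solutions}

By definition, an explicit $g$ belongs to the last of a chain $\mathbb C=K_{0}\subset K_{1}\subset\dots\subset K_{l}$ of differential fields of meromorphic functions on a disk. Each $K_{j}$ is algebraic over $K_{j-1}(t)$, where $t'=b\,\ell(t)$ with $b\in K_{j-1}$ and
\begin{equation}
\ell(t)=1,\qquad \ell(t)=t,\qquad\text{or}\qquad \ell(t)=\sqrt{4t^{3}-I_{2}t-I_{3}}. \label{ell}
\end{equation}
The cubic has constant coefficients and simple roots. The three cases describe a quadrature, an exponential and a Weierstrass function.

Take the smallest $j$ for which $g$ is algebraic over $K_{j}$. Since $g$ is not constant, $j\geq1$. Put $K=K_{j-1}$. Then $g$ and $t$ are both transcendental over $K$, and they satisfy an irreducible polynomial relation $F(g,t)=0$ over $K$.

The field $L=K(g,g',t,\ell(t))$ is closed under $d/d\xi$ and algebraic over $K(g)$. It has a unique derivation $\partial$ that vanishes on $K$ and satisfies $\partial g=g'$. On $\mathbb C(g,g')$ this derivation agrees with $d/d\xi$. The commutator of $\partial$ and $d/d\xi$ thus vanishes on $K$ and on $g$, and hence on $L$. Therefore
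\begin{equation}
\left(\frac{\partial t}{\ell(t)}\right)'=\partial\left(\frac{t'}{\ell(t)}\right)=\partial b=0.
\end{equation}
So $\partial t=c\,\ell(t)$ with $c\in\mathbb C$. We have $c\neq0$, because $L$ is algebraic over $K(t)$ and $\partial\neq0$.

Applying $\partial$ to $F=0$ gives $F_{g}g'+cF_{t}\ell=0$. By Eq.~(\ref{geq}), $F$ therefore divides the polynomial $qF_{g}^{2}-c^{2}g\ell^{2}F_{t}^{2}$ over $K$. This divisibility involves finitely many coefficients from $K$. We evaluate them at a point of the disk where they are regular. We choose the point so that the leading coefficient of $F$ in $t$, and the resultants in $t$ of $F$ with $F_{g}$ and with $F_{t}$, remain nonzero polynomials.

The equation $F=0$ then defines a nonconstant algebraic function $T(g)$ over $\mathbb C$, and
\begin{equation}
\frac{dT}{\ell(T)}=\pm c\,\omega
\end{equation}
on a finite branched cover of $X$. In the three cases of Eq.~(\ref{ell}), the periods of the left side lie in $\{0\}$, in $2\pi i\mathbb Z$ and in a lattice, respectively. In the third case the left side has no pole, and so neither has $\omega$. Finally, there is a fixed integer such that every closed path on $X$, traversed that many times, lifts to a closed path on the cover. This proves (T).

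\section{Deformations of the quartic}

In this Appendix $q$ is as in Sec.~III. The coefficient $q_{4}$ is fixed, and $q_{3}$ may vary.

\textit{Periods as coordinates.} We show that $(A_{1},A_{2},B_{1},B_{2})$ are local analytic coordinates on the space of $(q_{0},q_{1},q_{2},q_{3})$. A variation $\dot q$ of degree at most three gives $\dot\omega=-\dot q\,\omega/(2q)$. This differential is odd under the exchange of sheets, and its poles lie at branch points, so it has no residues. If the periods are stationary, then $\dot\omega=dH$ with $H=h(g)\sqrt{g/q}$ and $h$ rational.

The function $H$ has at most simple poles at the roots of $q$, is regular elsewhere, and vanishes to third order at $g=0$. The factor $\sqrt{g/q}$ has simple poles at the roots, a simple zero at $0$ and a triple zero at $\infty$. Hence $h=cg$ with a constant $c$. Differentiation gives $\dot q=c(gq'-3q)$. The coefficient of $g^{4}$ forces $c=0$, so $\dot q=0$. The claim follows from the inverse function theorem.

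\textit{Stretching.} The metric $|\omega|$ on the $g$ sphere is flat. It has cone angle $3\pi$ at $0$, and cone angle $\pi$ at $\infty$ and at the four roots. For $\tau>0$, replace each local coordinate $\xi=\int\omega$ by $\mathrm{Re}\,\xi+i\tau\,\mathrm{Im}\,\xi$. The result is a flat sphere with the same cone angles and the same mirror symmetry.

We uniformize this sphere, keeping $0$, $\infty$ and the upper half-plane in place. It is again described by $d\xi^{2}=g\,dg^{2}/q_{\tau}(g)$ with a real quartic $q_{\tau}$, and a positive scaling of $g$ restores $q_{4}$. The roots depend continuously on $\tau$, by the continuous dependence of quasiconformal maps on their dilatation \cite{Ahl}. The period coordinates of $q_{\tau}$ are $(A_{j},\tau B_{j})$, so $q_{\tau}$ is analytic in $\tau$.

\textit{Pinching.} Let $u_{1},u_{2}$ be nonzero branch points that are adjacent on the circle $\mathbb R\cup\{\infty\}$. The arc between them is a horizontal or vertical segment with cone angle $\pi$ at both ends. A thin neighborhood of the arc, with the arc removed, is therefore a flat cylinder. It separates $u_{1},u_{2}$ from the other branch points. Its modulus tends to infinity as $\tau\to\infty$ if the arc is horizontal, and as $\tau\to0$ if the arc is vertical.

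By Teichm\"uller's theorem \cite{Ahl}, a ring separating $\{0,u\}$ from $\{U,\infty\}$ has modulus at most $(2\pi)^{-1}\ln[16(1+|U/u|)]$. In the limit just described we thus have
\begin{equation}
\frac{(u_{1}-u_{2})(u_{3}-u_{4})}{(u_{1}-u_{3})(u_{2}-u_{4})}\to0 \label{pinch}
\end{equation}
for any two other branch points $u_{3},u_{4}$. The choice $u_{2}=\infty$, $u_{3}=0$ gives the following property.

\medskip
(P) \emph{A real root adjacent to $\infty$ dominates at one end of the range of $\tau$: the ratio of every other root to it tends to zero.}

\section{Existence of waves of every order}

Take a row of $n-1$ rectangles of size $1\times\tau$, and place one more on top of the first. This L-shaped polygon has five right angles and one angle $3\pi/2$. Map the upper half-plane conformally onto the polygon or its mirror image, sending $0$ to the reentrant corner and $\infty$ to another corner. By the Schwarz--Christoffel formula, the map is a constant multiple of
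\begin{equation}
\int\Big[\,g\Big/\prod_{j=1}^{4}(g-e_{j})\Big]^{1/2}dg,\qquad e_{1}<e_{2}<e_{3}<e_{4}.
\end{equation}
By the choice of the second corner we can prescribe the number $M$ of negative $e_{j}$. We use $M=0,1,2$ and normalize $e_{4}=1$. Changing $\tau$ is the stretching of Appendix B, up to a scaling of $g$.

The periods are generated by twice the sides of the polygon, so they form the lattice $2\mathbb Z+2i\tau\mathbb Z$. The surface $X$ consists of four copies of the polygon and has area $4n\tau$. By Eq.~(\ref{degree}), the order is $n$. Scaling $g$ or $q$ only multiplies $\omega$ by a constant. Hence
\begin{equation}
q(g)=q_{4}\prod_{j=1}^{4}(g-e_{j}/g_{*})
\end{equation}
also has order $n$, for every $g_{*}>0$.

In each row of the following table, $q(1)<0$, and $q$, $g$ and $f$ are positive on the stated range. Each row therefore gives a chirped periodic wave.
\begin{center}
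\begin{tabular}{c|c|c|c|c}
\ Row\ \ & Signs & \ $M$\ \ & \ Range of $g_{*}g$\ \ & Allowed $g_{*}$\\ \hline
1 & \ $q_{4}>0,\ a>0$\ \ & 1 & $(e_{2},e_{3})$ & $(0,e_{2})$\\
2 & $q_{4}>0,\ a<0$ & 1 & $(e_{2},e_{3})$ & $(e_{3},e_{4})$\\
3 & $q_{4}<0,\ a>0$ & 2 & $(e_{3},e_{4})$ & $(0,e_{3})$\\
4 & $q_{4}<0,\ a<0$ & 2 & $(e_{3},e_{4})$ & $(e_{4},\infty)$\\
5 & $q_{4}<0,\ a<0$ & 0 & $(e_{1},e_{2})$ & $(e_{4},\infty)$\\
6 & $q_{4}<0,\ a<0$ & 0 & $(e_{1},e_{2})$ & $(e_{2},e_{3})$
\end{tabular}
\end{center}
The wave belongs to the given medium if $E/g_{*}=\Sigma$, where $E=e_{1}+e_{2}+e_{3}+e_{4}$. In each row the allowed pairs $(\tau,g_{*})$ form a connected open set, so the values of $E/g_{*}$ fill an interval.

In rows 1--4, both $e_{1}<0$ and $e_{4}>0$ are adjacent to $\infty$, and (P) applies to each. When $e_{1}$ dominates, $E/g_{*}$ takes arbitrarily large negative values. When $e_{4}$ dominates, it takes arbitrarily large positive values in rows 1--3, and positive values in row 4. Thus rows 1--3 give every $\Sigma$, and row 4 gives every $\Sigma\leq0$.

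It remains to treat $q_{4}<0$, $a<0$, $\Sigma>0$, for which we use $M=0$. The arcs $(e_{3},e_{4})$ and $(e_{1},e_{2})$ correspond to parallel sides. The ratio $r$ of their lengths does not depend on $\tau$. It is $n-1$ for the polygon and $2$ for its mirror image. Both arcs pinch in the same limit, and Eq.~(\ref{pinch}) gives
\begin{equation}
\frac{e_{4}-e_{3}}{e_{3}-e_{2}}\to0,\qquad \frac{e_{2}-e_{1}}{e_{3}-e_{2}}\to0,\qquad \frac{e_{2}-e_{1}}{e_{1}}\to0.
\end{equation}
Up to a common factor, the two side lengths are then asymptotic to $\pi\sqrt{e_{3}}/(e_{3}-e_{2})$ and $\pi\sqrt{e_{1}}/(e_{3}-e_{2})$. Hence $e_{3}/e_{1}\to r^{2}$, and both $E/e_{4}$ and $E/e_{3}$ tend to $2+2/r^{2}$.

Row 5 therefore gives every $\Sigma$ in $(0,2+2/r^{2})$. In row 6 the values are unbounded above by (P), so this row gives every $\Sigma>2+2/r^{2}$. For $n\geq4$ the two values of $r$ differ, and all $\Sigma>0$ are obtained. For $n=3$ only $\Sigma=5/2$ is left. It is covered by the solution (\ref{three}) with large $p$, as shown in Sec.~III.

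Finally, each solution found from the table lies in a family. If $\Sigma\neq0$, we vary $\tau$ slightly and set $g_{*}=E(\tau)/\Sigma$, which changes the shape of the lattice. If $\Sigma=0$, we keep $\tau$ and vary $g_{*}$, which changes the extreme intensities. This proves statement 5.

\section{Density of the explicit waves}

\textit{Reduction to simple roots.} Let $g$ be a wave that does not vanish, and choose the origin so that $g'(0)\neq0$. Replace $q$ by $q-\epsilon g$ with a small $\epsilon>0$. This lowers both $q/g$ and $q(1)$ by $\epsilon$. Then change $q_{0}$ by a much smaller amount, so that the roots are simple and nonzero.

The solution with the same $g(0)$ and the same sign of $g'(0)$ is now a chirped periodic wave. Its range lies in the interior of the original range. Its existence, periodicity and chirp persist under small changes of $(q_{0},q_{1},q_{2})$. Also, solutions of $g''=\frac12\,d(q/g)/dg$ depend continuously on the coefficients and initial data, uniformly on bounded intervals. It is therefore enough to show that every small open set $V$ of such triples $(q_{0},q_{1},q_{2})$ contains a point of order $n$ for all large $n$.

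\textit{The period ratios fill an open set.} Consider the map
\begin{equation}
\mathcal P:(q_{0},q_{1},q_{2},q_{3})\mapsto(A_{1}:A_{2},\;B_{1}:B_{2}).
\end{equation}
By Appendix B, its differential has rank two. The kernel is spanned by two deformations: the stretching, and the scaling $q(g)\to c^{4}q(g/c)$, which multiplies all periods by $c^{-1/2}$. If either deformation changes $q_{3}$ to first order at some point of $V$, then $\mathcal P$ restricted to $V$ has rank two there.

The scaling multiplies $q_{3}$ by $c$, which settles the case $q_{3}\neq0$. Let $q_{3}=0$, and suppose that the stretching is tangent to the hyperplane $q_{3}=0$ throughout $V$. Then the roots of $q_{\tau}$ sum to zero for $\tau$ near $1$, and by analyticity for all $\tau$. This contradicts (P), since some real root is adjacent to $\infty$. In every medium, therefore, $\mathcal P(V)$ contains a product $I_{A}\times I_{B}$ of open intervals.

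\textit{Choice of the order.} Choose coprime integers $m_{1},m_{2}$ with $m_{1}$ even and $m_{1}:m_{2}\in I_{A}$. Choose integers $k_{1},k_{2}$ with $m_{1}k_{1}+m_{2}k_{2}=1$, and put
\begin{equation}
(r_{1},r_{2})=n(k_{1},k_{2})+l(m_{2},-m_{1}),\qquad l\in\mathbb Z.
\end{equation}
Then $m_{1}r_{1}+m_{2}r_{2}=n$ and $\gcd(r_{1},r_{2})=\gcd(n,l)$. The ratio $r_{1}:r_{2}$ lies in $I_{B}$ whenever $l/n$ lies in a certain fixed interval, of length $c_{1}>0$.

By inclusion and exclusion, the number of such $l$ coprime to $n$ differs from $c_{1}\varphi(n)$ by at most the number of divisors of $n$. Here $\varphi$ is Euler's function. The number of divisors is $o(\varphi(n))$, so a suitable $l$ exists for all large $n$.

At the corresponding point of $V$ we have $A_{j}=m_{j}A_{0}$ and $B_{j}=r_{j}B_{0}$ with real $A_{0},B_{0}$. Since $m_{1}$ is even, Eq.~(\ref{periods}) gives $\Lambda=A_{0}\mathbb Z+iB_{0}\mathbb Z$. Equation (\ref{area}) gives $\mathcal A=nA_{0}B_{0}$. By Eq.~(\ref{degree}), the order is exactly $n$. This proves statement 6.

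\end{document}
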